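\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Law of large numbers for tracers in steady random
incompressible flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a point advected, without molecular diffusion, by a
time-independent, stationary, incompressible random field in $\R^d$,
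$d\ge3$. The field is assumed to contain a nondegenerate Gaussian or
Poisson component, which may be arbitrarily weak. If the mean flow
vanishes, we prove that almost every streamline has zero asymptotic
velocity. Otherwise the asymptotic velocity has exactly one nonzero
value, and the field seen from the tracers that attain it is a
Kolmogorov system.
\end{abstract}

\bigskip

{\bfseries
A steady flow with no net current can still carry particles at a
constant average speed. Shear flows do so, and so do chaotic flows that
contain invariant tubes running to infinity. Such channels are not
expected to survive in a disordered flow. This is hard to prove
because, once the flow is chosen, the motion is deterministic, and no
noise pushes a particle from one channel to another. We show that
disorder does destroy the channels. The reason is that any two of them
could be spliced together, producing particles with one velocity in the
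remote past and another in the remote future, which the ergodic theorem
forbids.
}

\section{Introduction}
\label{sec-int}

A passive tracer in a steady flow moves according to
\begin{equation}
\label{eq-ode}
\dot X_t=u(X_t),\qquad X_0=0,
\end{equation}
where $u$ is a random divergence-free field on $\R^d$ whose law is
invariant under translations. This is the frozen version of the model
of turbulent transport of Taylor \cite{ta} and Kraichnan \cite{kr}. The
same equation describes the lines of a disordered magnetic field.

The first question about \eqref{eq-ode} is the law of large numbers.
Incompressibility makes the field seen from the tracer a stationary
process \cite{ps,zi}. Hence $X_t/t$ converges to a random vector $V$
whose expectation is the mean flow $U=\E u(0)$. The problem is to
identify $V$ and, in particular, to decide whether $U=0$ forces $V=0$.
Ergodicity of $u$ under translations does not suffice. In a shear flow
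$V=u(0)$, and near-integrable ABC flows have tubes of ballistic
streamlines \cite{mxyz}. Such streamlines are the mechanism behind
maximally enhanced diffusion \cite{am,mbw}.

The existing theory uses an additional source of mixing. If a Brownian
term is added to \eqref{eq-ode}, the field seen from the tracer is
ergodic and homogenization theory applies \cite{klo}. Without that term,
limit theorems are known when the field decorrelates in time
\cite{kp,fk,ch,ko}, and in the limit of weak fluctuations around a
constant flow \cite{kep}. For steady fields whose mean dominates the
fluctuations, Komorowski and Krupa \cite{kk} proved a law of large
numbers with molecular diffusion, even for compressible fields. They
singled out steady fields without diffusion as a case in which no
results were known. To our knowledge the problem has remained open for
isotropic Gaussian flows in dimension three. Ergodicity of the whole
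system cannot be the route to a solution, since one must expect
invariant tori that trap a positive volume of fluid; for random Beltrami
fields this is proved in \cite{epr}.

We solve the problem in every dimension $d\ge3$ for a large class of
smooth fields. The precise statements are Theorems \ref{thm-K} and
\ref{thm-main}; in words, they say the following. If $U=0$, then $V=0$
almost surely. If $U\ne0$, then $V$ takes at most two values, $0$ and
$U/\theta$, where $\theta>0$ is the probability that the tracer is
ballistic. On the ballistic event, the field seen from the tracer has
the Kolmogorov property.

The class includes the Gaussian fields whose spectral density is
positive and not too small near zero and infinity, such as the real
analytic field with Kraichnan's energy spectrum
$k^4e^{-2k^2/k_0^2}$. It also includes Gaussian moving averages and
Poisson fields of eddies with a radial profile of compact support. The
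fluctuations may have any size relative to the mean. Moreover, one may
add any independent smooth stationary ergodic incompressible flow of
moderate growth. Thus an arbitrarily weak frozen perturbation removes
the ballistic transport from a mean-zero shear or ABC flow. Gaussian
fields with compactly supported spectrum are not covered unless they are
so perturbed.

The proof is a version of Hopf's argument \cite{ho}. We run it in a
fixed realization, transfer the conclusion to the environment process by
the ergodicity of translations, and deduce recurrence from a theorem on
one-dimensional cocycles. This scheme was used by Cristadoro, Lenci and
Seri \cite{cls} for random billiard tubes, where hyperbolicity provides
stable and unstable manifolds. Our flows need not be hyperbolic, so we
change the field instead, joining the past of one streamline to the
future of another. Local surgery of this kind comes from percolation
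\cite{bk,ls}; for recent work on infinite paths in lattice models see
\cite{ept,gr}. An analytic field admits no local change, however, and
the tails of a nonlocal change may be amplified exponentially by the
dynamics. We deal with this by solving the equation backwards from
infinity, as in classical scattering theory \cite{si}. It shows that the
surgery is stable, in measure, under errors that decay faster than
exponentially.

Section \ref{sec-pre} contains the assumptions and describes the
perturbations that they allow. Section \ref{sec-rec} is deterministic
and carries out the surgery. The main results are proved in Section
\ref{sec-env}. In Section \ref{sec-ext} we extend them to fields of
finite range and indicate where the method stops.

\section{Preliminaries and assumptions}
\label{sec-pre}

Throughout, $d\ge3$ and $|A|$ is the Lebesgue measure of
$A\subset\R^d$. The constants $C,c>0$ may change from line to line. Let
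$\Omega$ be the set of $C^\infty$ divergence-free fields
$v:\R^d\to\R^d$ such that, as $|x|\to\infty$,
\begin{equation}
\label{eq-growth}
|v(x)|+|Dv(x)|=O(|x|^\beta)\qquad\text{for every }\beta>0 .
\end{equation}
It is a Borel subset of $C^\infty(\R^d;\R^d)$, and its Borel
$\sigma$-algebra is generated by the evaluations at rational points. A
smooth stationary field satisfies \eqref{eq-growth} almost surely if its
$C^1$ norm on the unit ball has moments of all orders.

Each $v\in\Omega$ generates a complete volume-preserving flow
$\Phi_v^t$. Set $\tau_xv:=v(x+\cdot)$ and define the \emph{environment
flow} on $\Omega$ by
\[
T^tv:=\tau_{\Phi_v^t(0)}v .
\]
Then $T^t\tau_xv=\tau_{\Phi_v^t(x)}v$. Let $u$ be a random element of
$\Omega$ with law $\P$, and put $X_t:=\Phi_u^t(0)$. We assume:
\begin{itemize}
\item[(A1)] $\P$ is invariant and ergodic under the group
$\{\tau_x\}_{x\in\R^d}$, and $\E|u(0)|<\infty$.
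\end{itemize}
By incompressibility, $T^t$ preserves $\P$ \cite{ps,zi}. Since
$X_t=\int_0^t(T^su)(0)\,ds$, Birkhoff's theorem gives, almost surely,
\begin{equation}
\label{eq-V}
\lim_{t\to+\infty}\frac{X_t}t=\lim_{t\to-\infty}\frac{X_t}t=:V,
\qquad \E V=\E u(0)=:U .
\end{equation}
Let $\cB_\pm$ be the set of $v\in\Omega$ for which $\Phi_v^t(0)/t$ has
a nonzero limit as $t\to\pm\infty$. These sets are invariant under
$T^t$. By \eqref{eq-V} they agree, up to null sets, with the
\emph{ballistic set} $\cB:=\cB_+\cap\cB_-$. We write
$\theta:=\P(\cB)$.

The spectral measure $S$ of a centered stationary field $w$ is defined
by $\E\,w_i(x)w_j(y)=\int e^{ik\cdot(x-y)}S_{ij}(dk)$. Let $\Pi(k)$ be
the orthogonal projection onto $k^\perp$. Our second assumption is:
\begin{itemize}
\item[(A2)] $u=b+w$, where $b$ and $w$ are independent random elements
of $\Omega$, the field $w$ is centered, stationary and Gaussian, and for
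some $c>0$ and $p\ge2$,
\[
S(dk)\ge c\,|k|^p e^{-|k|^p}\,\Pi(k)\,dk
\]
in the sense of Hermitian matrices.
\end{itemize}
Kraichnan's field in $\R^3$ has spectral density proportional to
$|k|^2e^{-2|k|^2/k_0^2}\Pi(k)$, so it satisfies (A2) with $p=3$. If $w$
has a spectral density it is mixing. In that case (A1) holds for every
stationary ergodic $b$ with $\E|b(0)|<\infty$, for instance a constant
field or a periodic field with a uniform random shift.

We use (A2) only through one consequence, which needs some notation. For
a matrix field $\psi$ put $(\dv\psi)_i:=\sum_j\partial_j\psi_{ij}$. For
an integer $m\ge0$ let
\[
\cC_m:=\{\Delta^m\dv\psi:\ \psi\in C_c^\infty(\R^d;\R^{d\times d}),\
\psi^{\mathsf T}=-\psi\}\subset\Omega .
\]
Given $a>1$ and a closed set $F\subset\R^d$, put
\[
\|h\|_F:=\sup_{x\in F}e^{|x|^a}|h(x)|,\qquad
\cE_a:=\{h\in\Omega:\ \|h\|_{\R^d}<\infty\}.
\]

\begin{definition}
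\label{def-tol}
The law $\P$ is \emph{tolerant} if there are $a>1$, $m\ge0$, $r>0$ and a
probability measure $\nu$ on $\cE_a$ with the following properties.
\begin{itemize}
\item[(i)] If $h$ has law $\nu$ and is independent of $u$, the law of
$u+h$ is absolutely continuous with respect to $\P$.
\item[(ii)] $\nu\{h:\|h-f\|_F<\eta\}>0$ for every $f\in\cC_m$, every
$\eta>0$ and every closed set $F$ that misses some open ball of radius
$r$.
\end{itemize}
\end{definition}

The ball in (ii) is needed only for the fields of Section
\ref{sec-ext}. The next lemma is the Cameron--Martin theorem in the form
that we use, with $\hat h(k)=\int e^{-ik\cdot x}h(x)\,dx$.

\begin{lemma}
\label{lem-cm}
Let $w$ be a centered stationary Gaussian element of $\Omega$ with
$S(dk)\ge s(k)\Pi(k)\,dk$, where $s>0$ almost everywhere. If
$h\in\Omega$ is a Schwartz field and $\int|\hat h|^2/s<\infty$, then
the laws of $w+h$ and $w$ are equivalent.
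\end{lemma}

\begin{proof}
Take finitely many $x_l,\alpha_l\in\R^d$ and set
$\alpha(k):=\sum_l\alpha_le^{ik\cdot x_l}$. Since $\hat h=\Pi\hat h$,
Fourier inversion and the Cauchy--Schwarz inequality give
\[
\Big|\sum_l\alpha_l\cdot h(x_l)\Big|^2
\le C\int s\,|\Pi\alpha|^2\,dk
\le C\,\E\Big|\sum_l\alpha_l\cdot w(x_l)\Big|^2,
\]
with $C$ depending only on $h$ and $s$. This inequality characterizes
the Cameron--Martin space of $w$, and shifts by elements of that space
preserve the measure class \cite[Sect.~2.4]{bo}.
\end{proof}

\begin{proposition}
\label{prop-tol}
Under \emph{(A2)}, the law $\P$ is tolerant.
\end{proposition}

\begin{proof}
Increasing $p$ and decreasing $c$, we may suppose that $p=4m+2$ with
$m\ge0$ an integer. Put $q:=p+2$ and $q':=q/(q-1)$, and fix
$a\in(1,q')$. Define the real Schwartz function $\rho$ by
$\hat\rho(k)=\exp(-\sum_ik_i^q)$. For real $k,y$ we have
$\mathrm{Re}\,(k+iy)^q\ge k^q/2-Cy^q$. Shifting the contour in the $i$th
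variable by a small multiple of $|x_i|^{1/(q-1)}$ therefore gives
\[
|\rho(x)|\le C\exp(-c|x|^{q'}).
\]

Let $\rho_\delta:=\delta^{-d}\rho(\cdot/\delta)$ and $f\in\cC_m$. Since
$\int\rho=1$, the fields $f*\rho_\delta$ converge uniformly to $f$ as
$\delta\to0$. If $\supp f\subset B(0,R)$ with $R\ge1$, then
\[
|f*\rho_\delta(x)|\le
C\delta^{-d}\exp\big(-c(|x|/2\delta)^{q'}\big)
\qquad\text{for }|x|\ge2R .
\]
Hence $e^{|x|^a}f*\rho_\delta(x)$ vanishes at infinity, and
$\|f*\rho_\delta-f\|_{\R^d}\to0$ as $\delta\to0$. Also
$|\hat f(k)|^2\le C|k|^p$, so that
\[
\int|\hat f(k)|^2\,\hat\rho(\delta k)^2\,|k|^{-p}e^{|k|^p}\,dk<\infty
\]
for each $\delta>0$, because $q>p$. By Lemma \ref{lem-cm} and the
independence of $b$ and $w$, the law of $u+f*\rho_\delta$ is equivalent
to $\P$.

The family $\{f*\rho_\delta:f\in\cC_m,\ \delta>0\}$ is separable for
$\|\cdot\|_{\R^d}$, since it embeds isometrically in
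$C_0(\R^d;\R^d)$. Take for $\nu$ a probability measure on a countable
dense subset of it that charges every point. Then (i) and (ii) hold,
with any $r$.
\end{proof}

\section{Reconnection}
\label{sec-rec}

There is no randomness in this section. We fix $a>1$, $m\ge0$ and $r>0$.
The following relations play the role of the stable and unstable
foliations.

\begin{definition}
\label{def-sim}
For $v,v'\in\Omega$ we write $v\sim_\pm v'$ if, for every $R>0$,
\[
\sup_{|y|\le R}|(T^tv)(y)-(T^tv')(y)|=O(e^{-|t|})
\qquad\text{as }t\to\pm\infty .
\]
A subset of $\Omega$ is \emph{$\pm$-saturated} if it is a union of
classes of the equivalence relation $\sim_\pm$.
\end{definition}

The set $\cB_\pm$ is $\pm$-saturated, because the velocity of the tracer
at time $t$ is $(T^tv)(0)$.

\begin{definition}
\label{def-bal}
A compact set $K\subset\R^d$ is \emph{$\pm$-ballistic} for $v$ if
$\Phi_v^t(x)/t$ converges as $t\to\pm\infty$ for each $x\in K$, and
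there is $L\ge1$ such that
\begin{equation}
\label{eq-bal}
|t|/L\le|\Phi_v^t(x)|\le L|t|
\qquad\text{for all }x\in K\text{ and }\pm t\ge L .
\end{equation}
\end{definition}

We first splice two families of streamlines by a perturbation with
compact support. This is where we need $d\ge3$.

\begin{lemma}
\label{lem-splice}
Let $v\in\Omega$, and let $K_\pm$ be $\pm$-ballistic sets for $v$ of
positive measure. There are $f\in\cC_m$, a compact set $K$ with $|K|>0$,
and $N>0$ such that:
\begin{itemize}
\item[(a)] for each $x\in K$ there are $x_\pm\in K_\pm$ with
$\Phi_{v+f}^t(x)=\Phi_v^t(x_\pm)$ for all $\pm t\ge N$;
\item[(b)] the set $\bigcup_{t\in\R}\Phi_{v+f}^t(K)$ misses some ball of
radius $r+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_\pm\in K_\pm$ be Lebesgue density points, and put
$\gamma_\pm(t):=\Phi_v^t(z_\pm)$. These trajectories are unbounded, so
they are injective immersions. For large $N$ the closed rays
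$\gamma_-((-\infty,-N+2])$ and $\gamma_+([N-2,\infty))$ are disjoint.
This is also true when $z_-$ and $z_+$ lie on the same streamline, by
injectivity. Join the rays by a smooth arc and put the arc in general
position. As $d\ge3$, we obtain a smooth proper embedding
$\Gamma:\R\to\R^d$ with
\[
\Gamma(t)=\gamma_\pm(t)\qquad\text{for }\pm t\ge N-1 .
\]
The function $g(t):=\Gamma'(t)-v(\Gamma(t))$ is supported in
$[-N+1,N-1]$.

We construct $f\in\cC_m$ with $f\circ\Gamma=g$. Choose a smooth
orthonormal frame $n_1,\dots,n_{d-1}$ of the normal bundle of $\Gamma$,
and use the tubular coordinates
$(s,y)\mapsto\Gamma(s)+\sum_ly_ln_l(s)$. On $\Gamma$ we have
$\nabla y_l=n_l$. Write $g=g_1+g_2$ with $g_2:=(g\cdot n_1)n_1$, so that
$g_l\perp n_l$ for $l=1,2$. Let $\chi(y)$ be a smooth cutoff, equal to
$1$ near $0$ and with small support, and set
\[
\psi:=\chi(y)\sum_{l=1}^2\frac{y_l^{2m+1}}{(2m+1)!}
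\big(g_l(s)\otimes n_l(s)-n_l(s)\otimes g_l(s)\big),
\qquad f:=\Delta^m\dv\psi .
\]
At a point of $\Gamma$, the only nonzero terms of $f$ are those in which
all $2m+1$ derivatives fall on $y_l^{2m+1}$. Hence
\[
f\circ\Gamma=\sum_{l=1}^2|n_l|^{2m}
(g_l\otimes n_l-n_l\otimes g_l)\,n_l=g .
\]
So $\Gamma$ is a trajectory of $v+f$. If the support of $\chi$ is small
enough, $\supp f$ does not meet $\Gamma(\{|t|\ge N\})$.

Let $K_\pm'$ be the intersection of $K_\pm$ with a small closed ball
centered at $z_\pm$. Then $\Phi_v^t(x)\notin\supp f$ for $x\in K_\pm'$
and $\pm t\ge N$. Indeed, for large $|t|$ this follows from
\eqref{eq-bal}, and on the remaining compact time interval it follows
from continuity in $x$. These half-trajectories of $v$ are therefore
half-trajectories of $v+f$. Consider the diffeomorphisms
\[
\Lambda_\pm:=\Phi_{v+f}^{\mp N}\circ\Phi_v^{\pm N},
\]
which satisfy $\Lambda_\pm(z_\pm)=\Gamma(0)$. Diffeomorphisms preserve
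density points, so $\Gamma(0)$ is a density point of
$K:=\Lambda_-(K_-')\cap\Lambda_+(K_+')$. Thus $|K|>0$, and (a) holds.

Finally, $\Gamma(t)/t$ converges as $t\to\pm\infty$, so $\Gamma$ misses
a closed ball of radius $r+2$ placed far away in a third direction.
Intersect $K$ with a small closed ball centered at $\Gamma(0)$. By
\eqref{eq-bal} and continuity, as above, this gives (b).
\end{proof}

Next we show that ballistic streamlines survive a perturbation that
decays faster than exponentially. They do not survive with the same
initial points, which is why the statement is one about measure.

\begin{lemma}
\label{lem-stab}
Let $v\in\Omega$ and let $K$ be $+$-ballistic for $v$. Let $F$ be a
closed set containing the closed unit balls centered at $\Phi_v^t(x)$,
for all $x\in K$ and $t\ge0$. For every $\epsilon>0$ there is $\eta>0$
with the following property. If $h\in\cE_a$ and $\|h\|_F<\eta$, there is
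a compact set $K'$ with $|K\setminus K'|<\epsilon$ such that each
$x'\in K'$ satisfies
\[
\tau_{x'}(v+h)\sim_+\tau_xv\qquad\text{for some }x\in K .
\]
The same holds with the direction of time reversed.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,a-1)$. Let $x\in K$ and $Z(t):=\Phi_v^t(x)$. By
\eqref{eq-growth} and \eqref{eq-bal}, on the closed unit ball centered
at $Z(t)$, $t\ge0$, we have
\[
|Dv|\le C(1+t)^\beta,\qquad |h|\le C\eta\,e^{-ct^a},
\]
with constants independent of $x$, $h$ and $\eta$. For $\sigma>0$ let
$Y(t):=\Phi_{v+h}^{t-\sigma}(Z(\sigma))$ be the perturbed trajectory
that meets $Z$ at time $\sigma$. While $|Y-Z|\le1$,
\[
|Y'(t)-Z'(t)|\le C(1+t)^\beta|Y(t)-Z(t)|+C\eta\,e^{-ct^a}.
\]
Apply Gronwall's inequality backwards from $\sigma$. Since $1+\beta<a$,
\begin{equation}
\label{eq-close}
|Y(t)-Z(t)|\le
C\eta\int_t^\infty e^{C(1+s)^{1+\beta}-cs^a}\,ds
\le C_1\eta\,e^{-c_1t^a},
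\end{equation}
where $C_1,c_1>0$ do not depend on $\sigma$, $x$, $h$ or $\eta$. If
$C_1\eta<1$, a continuity argument shows that \eqref{eq-close} holds on
all of $[0,\sigma]$.

Let $K_\sigma$ be the set of points $x'$ for which there is $x\in K$
with
\begin{equation}
\label{eq-shadow}
|\Phi_{v+h}^t(x')-\Phi_v^t(x)|\le C_1\eta\,e^{-c_1t^a}
\end{equation}
for $0\le t\le\sigma$. The sets $K_\sigma$ are compact and decrease with
$\sigma$. By \eqref{eq-close}, $K_\sigma$ contains
$\Phi_{v+h}^{-\sigma}\Phi_v^\sigma(K)$. Both flows preserve volume, so
$|K_\sigma|\ge|K|$, and $K':=\bigcap_\sigma K_\sigma$ satisfies
$|K'|\ge|K|$. Both $K$ and $K'$ lie in the closed
$C_1\eta$-neighborhood $\tilde K$ of $K$. Therefore
\[
|K\setminus K'|\le|\tilde K|-|K'|\le|\tilde K|-|K| ,
\]
which is less than $\epsilon$ for small $\eta$.

If $x'\in K'$, the compactness of $K$ gives a single $x\in K$ for which
\eqref{eq-shadow} holds for all $t\ge0$. For such a pair, $|y|\le R$ and
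$t\ge0$,
\[
\big|(v+h)(\Phi_{v+h}^t(x')+y)-v(\Phi_v^t(x)+y)\big|
\le C(1+t)^\beta e^{-c_1t^a}+Ce^{-ct^a},
\]
where $C$ now depends also on $R$ and $\|h\|_{\R^d}$. The right-hand
side is $O(e^{-t})$, as required. To reverse time, replace $v$ and $h$
by $-v$ and $-h$.
\end{proof}

Together, the lemmas show that reconnection is achieved by a whole
neighborhood of perturbations.

\begin{theorem}
\label{thm-rec}
Let $v\in\Omega$, and let $K_\pm$ be $\pm$-ballistic sets for $v$ of
positive measure. There are $f\in\cC_m$, a closed set $F$ that misses an
open ball of radius $r$, and $\eta>0$ with the following property. For
every $h\in\cE_a$ with $\|h-f\|_F<\eta$, there is a set of positive
measure of points $x'$ such that, for some $x_\pm\in K_\pm$,
\[
\tau_{x'}(v+h)\sim_-\tau_{x_-}v
\qquad\text{and}\qquad
\tau_{x'}(v+h)\sim_+\tau_{x_+}v .
\]
\end{theorem}

\begin{proof}
Take $f$ and $K$ from Lemma \ref{lem-splice}. By (a), $K$ is ballistic
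for $v+f$ in both directions. Since $f$ has compact support, (a) also
gives $\tau_x(v+f)\sim_\pm\tau_{x_\pm}v$ for $x\in K$. Let $F$ be the
closed $1$-neighborhood of the set in (b). Apply Lemma \ref{lem-stab} in
both directions to the field $v+f$ and the perturbation $h-f$, with
$\epsilon=|K|/3$. The two resulting compact sets intersect in a set of
measure at least $|K|/3$.
\end{proof}

\section{The environment of the tracer}
\label{sec-env}

We return to the random field. The next proposition replaces the local
product structure in Hopf's argument: a ballistic past and a ballistic
future that are each possible are also possible together.

\begin{proposition}
\label{prop-hopf}
Assume \emph{(A1)} and that $\P$ is tolerant. Let
$A_\pm\subset\cB_\pm$ be $\pm$-saturated Borel sets of positive
probability. Then $\P(A_+\cap A_-)>0$.
\end{proposition}

\begin{proof}
For a Borel set $A\subset\Omega$ put
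$A(v):=\{x\in\R^d:\tau_xv\in A\}$. By stationarity and Fubini's theorem,
$\E|A(u)\cap Q|=\P(A)$ for every unit cube $Q$. Thus $\P(A)=0$ implies
$|A(u)|=0$ almost surely. If $\P(A)>0$, the translation-invariant event
$\{|A(u)|>0\}$ has positive probability, and so has probability one by
(A1).

Suppose that $A:=A_+\cap A_-$ is null. By Definition \ref{def-tol}(i),
$|A(v+h)|=0$ for $\P\times\nu$-almost every $(v,h)$. We can therefore
fix $v\in\Omega$ such that $|A_\pm(v)|>0$ and
\begin{equation}
\label{eq-null}
|A(v+h)|=0\qquad\text{for $\nu$-almost every }h .
\end{equation}
Since $A_\pm\subset\cB_\pm$, every point of $A_\pm(v)$ satisfies the
bounds in \eqref{eq-bal} with some integer $L$. By inner regularity,
$A_\pm(v)$ contains a $\pm$-ballistic set $K_\pm$ of positive measure.

Let $f$, $F$ and $\eta$ be given by Theorem \ref{thm-rec}, with the
parameters $a,m,r$ of Definition \ref{def-tol}. As the sets $A_\pm$ are
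saturated, $|A(v+h)|>0$ whenever $h\in\cE_a$ and $\|h-f\|_F<\eta$. By
Definition \ref{def-tol}(ii), these $h$ form a set of positive
$\nu$-measure. This contradicts \eqref{eq-null}.
\end{proof}

We need two facts from the theory of Rokhlin and Sinai \cite{ro}. Let
$T$ be an automorphism of a standard probability space and $\xi$ a
finite partition. First, the two tail $\sigma$-algebras
\[
\mathcal T_\pm(\xi):=\bigcap_{n\ge1}\ \bigvee_{\pm j\ge n}T^{-j}\xi
\]
coincide modulo null sets. Second, if these tails are trivial for an
increasing sequence of finite partitions that generates the whole
$\sigma$-algebra, then $T$ is a Kolmogorov automorphism. In particular
it is then ergodic and mixing of all orders.

\begin{theorem}
\label{thm-K}
Assume \emph{(A1)} and that $\P$ is tolerant. If $\theta>0$, then
$(\cB,T^1,\P(\,\cdot\mid\cB))$ is a Kolmogorov system.
\end{theorem}

\begin{proof}
We choose partitions whose itineraries are respected by $\sim_\pm$,
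apply Proposition \ref{prop-hopf} to their tails, and conclude by the
second fact above.

\smallskip
1.\ For $i\in\{1,\dots,d\}$ and $z\in\mathbb Q^d$, Fubini's theorem
gives
\[
\int_\R\sum_{n\in\mathbb Z}
\P\big(|u_i(z)-\lambda|\le e^{-|n|/2}\big)\,d\lambda
=2\sum_{n\in\mathbb Z}e^{-|n|/2}<\infty .
\]
So there is a countable dense set $D\subset\R$ of values $\lambda$ for
which the sum on the left is finite for all $i$ and $z$. Let $\xi$ be
the partition generated by finitely many sets $\{v:v_i(z)>\lambda\}$
with $z\in\mathbb Q^d$ and $\lambda\in D$. Let $G_\pm$ be the set of $v$
such that
\[
e^{3|n|/4}\,|(T^nv)_i(z)-\lambda|\longrightarrow\infty
\qquad\text{as }n\to\pm\infty
\]
for each triple $(i,z,\lambda)$ used in $\xi$. By the invariance of $\P$
and the Borel--Cantelli lemma, $\P(G_\pm)=1$. If $v\in G_\pm$ and
$v'\sim_\pm v$, then $v'\in G_\pm$, and $T^nv$ and $T^nv'$ lie in the
same element of $\xi$ for all sufficiently large $\pm n$.

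\smallskip
2.\ Consider the tails $\mathcal T_\pm(\xi)$ for $T^1$ on $\Omega$,
without completion. Membership in a set of $\mathcal T_\pm(\xi)$ is
unchanged when the itinerary is changed at times $n$ for which $\pm n$
is bounded above. By Step 1, the intersection of such a set with
$G_\pm$ is $\pm$-saturated.

Suppose that $H_+\in\mathcal T_+(\xi)$ has $0<\P(H_+\mid\cB)<1$. By the
first fact, there is $H_-\in\mathcal T_-(\xi)$ that agrees with
$\Omega\setminus H_+$ up to a null set. The sets
\[
A_\pm:=H_\pm\cap G_\pm\cap\cB_\pm
\]
are $\pm$-saturated and have positive probability, but their
intersection is null. This contradicts Proposition \ref{prop-hopf}.
Hence the tails of $\xi$ are trivial for $\P(\,\cdot\mid\cB)$.

\smallskip
3.\ Enumerate the triples $(i,z,\lambda)$. This gives an increasing
sequence of such partitions that generates the Borel $\sigma$-algebra of
$\Omega$, and the second fact applies.
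\end{proof}

The law of large numbers now follows.

\begin{theorem}
\label{thm-main}
Let $d\ge3$. Assume \emph{(A1)} and \emph{(A2)} or, more generally,
\emph{(A1)} and that $\P$ is tolerant.
\begin{itemize}
\item[(a)] If $U=0$, then $X_t/t\to0$ almost surely as
$t\to\pm\infty$.
\item[(b)] If $U\ne0$, then $\theta>0$ and, almost surely,
$X_t/t\to\theta^{-1}U\,\mathbf 1_{\cB}(u)$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\theta=0$, then $V=0$ almost surely, and $U=0$ by \eqref{eq-V}. If
$\theta>0$, Theorem \ref{thm-K} shows that the invariant function $V$ is
almost surely equal on $\cB$ to a constant $V_0$, which is nonzero by
the definition of $\cB$. Off $\cB$ it vanishes almost surely, so
$U=\theta V_0\ne0$. Thus $\theta>0$ exactly when $U\ne0$, and both
statements follow.
\end{proof}

By stationarity and Fubini's theorem, the corresponding statement holds
in almost every realization for Lebesgue-almost every starting point.

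\begin{corollary}
\label{cor}
Assume the hypotheses of Theorem \ref{thm-main}. For each $e\in\R^d$
with $e\cdot U=0$, almost surely
$\liminf_{n\to\infty}|e\cdot X_n|=0$. If $U=0$ and
$\E|u(0)|^2<\infty$, then $\E|X_t|^2=o(t^2)$.
\end{corollary}

\begin{proof}
The sequence $e\cdot X_n$ is the Birkhoff sum over $T^1$ of the
integrable function $e\cdot X_1$. Since $e\cdot V=0$ almost surely, this
function has mean zero on almost every ergodic component. Atkinson's
theorem \cite{at} states that the Birkhoff sums of an integrable real
function of mean zero over an ergodic probability-preserving system
almost surely have $0$ as a limit point. This proves the first claim.
The second is the mean ergodic theorem.
\end{proof}

\section{Extensions}
\label{sec-ext}

Assumption (A2) can fail for fields with a finite range of dependence,
because their spectral densities may have zeros away from the origin. We
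verify tolerance directly for two standard families. Theorems
\ref{thm-K} and \ref{thm-main} and Corollary \ref{cor} then apply to
them under (A1).

\subsubsection*{Approximation by eddies}

Let $\phi\in C_c^\infty(\R^d)$ be real, radial, not identically zero and
supported in the closed ball of radius $r_0$ centered at $0$. An
\emph{eddy with profile $\phi$} is a field
$\dv(\phi(\cdot-x)M)$, where $x\in\R^d$ and $M$ is an antisymmetric
matrix. We take $a=2$, $m=0$ and $r=r_0+1$.

\begin{lemma}
\label{lem-eddy}
If the closed set $F$ misses an open ball of radius $r$, then every
$f\in\cC_0$ is a limit, for $\|\cdot\|_F$, of finite sums of eddies with
profile $\phi$.
\end{lemma}

\begin{proof}
We first recall a uniqueness theorem for mean-periodic functions (see
\cite{vo}), with a short proof: \emph{a distribution $\mu$ that
satisfies $\mu*\phi=0$ and vanishes on an open ball of radius $r$ is
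zero.} After translating and mollifying, we may suppose that $\mu$ is
smooth and vanishes on $B(0,r_0+\frac12)$. Let $z(x,t)$ solve the wave
equation with $z(\cdot,0)=\mu$ and $\partial_tz(\cdot,0)=0$. The even
function $\phi_1(t):=\int_{\R^{d-1}}\phi(t,x')\,dx'$ is supported in
$[-r_0,r_0]$. It is nonzero, since $\hat\phi(k)=\hat\phi_1(|k|)$. The
same identity gives
\[
\int\phi_1(t)\,z(\cdot,t)\,dt=\phi*\mu=0 .
\]
This follows by the Fourier transform when $\mu$ has compact support,
and in general by the finite speed of propagation. The time convolution
$\phi_1*_tz$ thus solves the wave equation, is even in $t$ and vanishes
at $t=0$. Hence it is zero.

If $|x|<\frac14$, then $z(x,t)=0$ for $|t|\le r_0+\frac14$. The
restrictions of $z(x,\cdot)$ to the two half-lines therefore have
convolutions with $\phi_1$ of disjoint support, and both convolutions
vanish. By Titchmarsh's theorem, two nonzero continuous functions with
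supports bounded on the same side have a nonzero convolution. So $z=0$
on $B(0,\frac14)\times\R$. Every characteristic hyperplane meets this
cylinder, and Holmgren's theorem, in the form
\cite[Thm.~8.6.8]{hor}, gives $z=0$ everywhere. Thus $\mu=0$.

Now, for $\chi\in C_c^\infty(\R^d)$, set
$J\chi:=e^{|x|^2}\nabla\chi|_F\in C_0(F;\R^d)$. If $\ell$ is a
continuous linear functional on $C_0(F;\R^d)$, then $\mu:=\ell\circ J$
is a distribution supported in $F$. If $\ell$ annihilates
$J\phi(\cdot-x)$ for all $x$, then $\mu*\phi=0$, and so $\mu=0$. By the
Hahn--Banach theorem, every $J\chi$ lies in the closed linear span of
the $J\phi(\cdot-x)$. Writing $f=\dv\psi$, apply this to the entries of
$\psi$ above the diagonal.
\end{proof}

\subsubsection*{Gaussian fields of finite range}

Replace the spectral bound in (A2) by
\[
S(dk)\ge c\,|k|^2|\hat\phi(k)|^2\,\Pi(k)\,dk .
\]
It holds for $w=\dv(\phi*W)$, where $W$ is an antisymmetric matrix whose
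entries above the diagonal are independent white noises. The analytic
function $\hat\phi$ is nonzero almost everywhere. An eddy $h$ with
profile $\phi*\phi$ satisfies $|\hat h(k)|\le C|k||\hat\phi(k)|^2$, so
Lemma \ref{lem-cm} applies to finite sums of such eddies. Let $\nu$
charge each of the countably many finite sums with rational parameters,
and no other field. Then Definition \ref{def-tol}(i) holds. Property
(ii) holds with $r=2r_0+1$, by Lemma \ref{lem-eddy} for the profile
$\phi*\phi$ and the continuous dependence of an eddy on its parameters.
Hence $\P$ is tolerant.

\subsubsection*{Poisson fields of eddies}

Let $u=b+w$, where $b$ is independent of
\[
w=\sum_i\dv\big(\phi(\cdot-x_i)M_i\big).
\]
Here $\{x_i\}$ is a Poisson process of constant positive intensity. The
marks $M_i$ are independent bounded antisymmetric matrices with a common
law $\pi$. Assume that the finite sums of elements of $\supp\pi$ are
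dense in the space of antisymmetric matrices. In dimension three this
covers identical eddies with uniformly distributed axes, at any
intensity.

Let $\nu$ be the law of a sum of $n$ independent eddies, where $n$ is a
geometric random variable, the centers are standard Gaussian vectors and
the marks have law $\pi$. By the multivariate Mecke equation
\cite[Thm.~4.4]{lp}, adding these marked points to the Poisson process
gives an absolutely continuous law, which is (i). By Lemma
\ref{lem-eddy} and the assumption on $\pi$, some finite sum of eddies
with marks in $\supp\pi$ lies within $\eta$ of $f$ for $\|\cdot\|_F$. By
continuity, so do all sums with nearby centers and marks. This is (ii),
and again $\P$ is tolerant.

\subsubsection*{Limits of the method}

Lemma \ref{lem-stab} needs perturbations that decay faster than
exponentially. If the spectral measure of a Gaussian field has compact
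support, its Cameron--Martin space contains no such function other than
zero. Our results therefore apply to random Beltrami fields and to
Kraichnan's single-shell spectrum only after an arbitrarily weak
perturbation of one of the kinds above. We do not know whether the
unperturbed fields have zero asymptotic velocity. The argument also
gives no rate in Theorem \ref{thm-main}, and it says nothing about the
ergodic properties of streamlines with zero asymptotic velocity.

\end{document}
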